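\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}

\newcommand{\dn}{\underline{n}}
\newcommand{\ui}{\underline{i}}
\newcommand{\uj}{\underline{j}}
\newcommand{\uh}{\underline{h}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\ux}{\underline{x}}

\newenvironment{pf}{\noindent\textit{Proof.}\,}{\hfill$\square$\vskip5pt}

\title[Comparing Schur algebras by a factorization]
{Comparing Generalized Schur Algebras by a Factorization of Basis Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elementary proof is given of the theorem of Fang, Henke and Koenig
that complementing partitions in an $n\times m$ rectangle induces
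isomorphisms between quotients of the Schur algebras $S(n,r)$ and
$S(n,nm-r)$. It works over every field and for every non-zero quantum
parameter. The map is the one described by Donkin. The representation
theory on which the earlier proofs depend is replaced by one
factorization of a basis element of the Schur algebra, followed by a
count of monomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schur algebras and their quotients}
Let $k$ be a field and $0\neq q\in k$. Modules over the Schur algebra
$S(n,r)$ are the same as polynomial representations of degree $r$ of
quantum $GL_n$, the classical case being $q=1$. The simple modules
$L(\lambda)$ are labelled by the set $\Lambda^+(n,r)$ of partitions of
$r$ with at most $n$ parts. For $\Pi\subset\Lambda^+(n,r)$, let $I_\Pi$
be the ideal generated by the primitive idempotents whose labels lie
outside $\Pi$. The set $\Pi$ is {\it saturated} if it is closed
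downwards in the dominance order. In this case $S(n,r)/I_\Pi$ is known
as a generalized Schur algebra.

\subsection{The main result}
Suppose that $\lambda_1\leq m$ for all $\lambda\in\Pi$, and let
$\widehat\Pi$ be the set of complements
$\hat\lambda=(m-\lambda_n,\ldots,m-\lambda_1)$. We give a new proof of
the following result of Fang, Henke and Koenig \cite[Theorem 6.3]{FHK},
which is our Main Theorem \ref{main}:

{\em For saturated $\Pi$, the algebras
\[
S(n,r)/I_\Pi \quad\mbox{and}\quad S(n,nm-r)/I_{\widehat\Pi}
\]
are isomorphic, in such a way that the simple, standard, projective and
tilting modules labelled by $\lambda$ correspond to those labelled by
$\hat\lambda$.}

The proof in \cite{FHK} compares homomorphisms between tensor products
of exterior powers. It then uses the description of tilting modules,
Ringel duality and the dimensions of Weyl modules. The shortest
argument known to us is Donkin's, in the appendix to \cite{FHK}; it
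also removes the saturation hypothesis. Donkin composes the antipode, a
power of the determinant and a transposition. This yields isomorphisms
between algebras defined by {\em rational} representations. In order to
identify these with quotients of Schur algebras (Remark 6 of the
appendix) one needs a theorem, which is taken there as known:
\begin{itemize}
\item[(P)] {\em A rational representation whose weights have no
negative entries is polynomial.}
\end{itemize}
The rest of that argument is formal, so (P) carries the difficulty. Its
proof for arbitrary $q$ in \cite{Dhom} relies on induced modules,
Kempf's vanishing theorem, the character formula and a good filtration
of the coordinate algebra. One could instead start from Doty's
presentation \cite{Doty} of generalized $q$-Schur algebras, but there
the passage to arbitrary fields uses canonical bases.

We keep Donkin's map and dispense with this theory. The new step is
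Theorem \ref{factor}: up to lower terms, a basis element
$\xi_{\ui,\uj}$ of $S(n,r)$ is a product $\xi_{\ui,\uh}\xi_{\uh,\uj}$,
where each entry of $\uh$ is the minimum or the maximum of the
corresponding entries of $\ui$ and $\uj$. Counting monomials then gives
(P). In this way the isomorphism (Theorem \ref{box}) is obtained from
just two quoted facts, both belonging to the construction of quantum
$GL_n$: the ordered monomials form a basis, and inverting the
determinant gives a Hopf algebra with bijective antipode. No tableaux,
straightening, characters, cohomology or quasi-heredity are used.
Modules enter only at the end, when the labels are matched.

Products of two basis elements were studied by Green \cite{Gcodet}
under the name of codeterminants; see \cite{Brundan} for their
straightening in the quantized case. Computing products up to lower
terms is a method of Beilinson, Lusztig and MacPherson \cite{BLM}, and
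the case $p=n$ of Theorem \ref{factor} is close to their triangular
decomposition. Corollary \ref{divide} is a version of the determinant
case of a theorem of Goodearl and Lenagan \cite{GL}, who use a basis of
products of quantum minors. For this corollary, as for (P), only the
proof is new.

\subsection{Outline of the article}
Section 2 fixes notation and states everything that is quoted. The
proof then has three steps:
\begin{itemize}
\item[(a)] a triangle inequality for multi-indices, and a case of
equality obtained by cutting a square into hooks (Section 3);
\item[(b)] the factorization, and from it (P) (Section 4);
\item[(c)] the isomorphism and its effect on modules (Section 5).
\end{itemize}

\section{Setup and notation}

\subsection{Notation}
Put $\dn=\{1,\ldots,n\}$ and $I(n,r)=\dn^r$. Let $\Lambda(n,r)$ consist
of the $\alpha\in\mathbb{Z}^n$ with non-negative entries of sum $r$, and
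put $\omega=(1,\ldots,1)$. The {\it weight} of a multi-index
$\ui\in I(n,r)$ is the $\alpha\in\Lambda(n,r)$ in which $\alpha_p$
counts the entries of $\ui$ equal to $p$. For pairs or triples of
multi-indices, $\sim$ means equality up to a simultaneous permutation
of the $r$ places. Thus the class of $(\ui,\uj)$ is given by the
multiset of its {\it cells} $(i_s,j_s)\in\dn\times\dn$. In the dominance
order on $\Lambda(n,r)$, we have $\alpha\leq\beta$ if
$\alpha_1+\cdots+\alpha_p\leq\beta_1+\cdots+\beta_p$ for all $p$.

\subsection{Schur algebras}
As in \cite{FHK}, we use the quantization of Dipper and Donkin
\cite{DD,Dbook}. The algebra $A(n)$ has generators $c_{ia}$, where
$i,a\in\dn$, and the following relations, in which $i<j$ whenever both
occur and $a<b$ whenever both occur:
\begin{equation}\label{rel}
\begin{aligned}
c_{ib}c_{ia}&=c_{ia}c_{ib}, &\qquad c_{ja}c_{ia}&=q\,c_{ia}c_{ja},\\
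c_{ja}c_{ib}&=q\,c_{ib}c_{ja}, &
c_{jb}c_{ia}&=c_{ia}c_{jb}+(q-1)c_{ib}c_{ja}.
\end{aligned}
\end{equation}
Its part $A(n,r)$ of degree $r$ is spanned by the monomials
$c_{\ui,\uj}=c_{i_1j_1}\cdots c_{i_rj_r}$, and is zero for $r<0$. A
monomial is {\it ordered} if its cells are in lexicographic order. We
quote two facts from \cite[Sections 1 and 4]{DD}; see also \cite{Tak}.
\begin{itemize}
\item[(F1)] The ordered monomials are a basis of $A(n)$. This algebra is
a bialgebra, with comultiplication
$\delta(c_{\ui,\uj})=\sum_{\ux}c_{\ui,\ux}\otimes c_{\ux,\uj}$ and with
counit $\varepsilon$ given by evaluation at the identity matrix.
\item[(F2)] The determinant
$d=\sum_{w\in\Sigma_n}\sgn(w)\,c_{1,w(1)}\cdots c_{n,w(n)}$ is
group-like. The localization $H=A(n)[d^{-1}]=\bigcup_N d^{-N}A(n)$
exists, contains $A(n)$ as a subbialgebra, and is a Hopf algebra with
bijective antipode $\sigma$.
\end{itemize}
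The Schur algebra is the dual algebra $S(n,r)=A(n,r)^*$, so that
\begin{equation}\label{mult}
(\xi\eta)(c_{\ua,\ub})=\sum_{\ux\in I(n,r)}
\xi(c_{\ua,\ux})\,\eta(c_{\ux,\ub}).
\end{equation}
For $f\in A(n,r)$, let $\xi_{\ui,\uj}(f)$ be the coefficient in $f$ of
the ordered monomial with the same cells as $(\ui,\uj)$. The
$\xi_{\ui,\uj}$, one for each class of pairs, form a basis of $S(n,r)$.
If $J$ is an ideal of $S(n,r)$, then its annihilator
$J^\perp\subset A(n,r)$ is a subcoalgebra, with dual algebra $S(n,r)/J$.

\subsection{Weights and transposition}
Evaluation at the matrix $\mathrm{diag}(t_1,\ldots,t_n)$ respects
(\ref{rel}) and sends $d$ to $t^\omega=t_1\cdots t_n$. It therefore
defines a map of Hopf algebras $H\to k[t_1^{\pm1},\ldots,t_n^{\pm1}]$.
Let $\xi_\alpha(f)$ be the coefficient of $t^\alpha$ in the image of
$f$. Then
\begin{equation}\label{xi}
\sum_\alpha\xi_\alpha(f)=\varepsilon(f),\qquad
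\xi_{\alpha+\omega}(df)=\xi_\alpha(f)=\xi_{-\alpha}(\sigma f).
\end{equation}
The value $\xi_\alpha(c_{\ui,\uj})$ is $1$ if $\ui=\uj$ has weight
$\alpha$, and $0$ otherwise. So the $\xi_\alpha$ with
$\alpha\in\Lambda(n,r)$ restrict to the usual weight idempotents of
$S(n,r)$. In Sweedler's notation, define for $f\in H$
\[
\delta_\alpha(f)=\sum\xi_\alpha(f_{(2)})\,f_{(1)}\otimes f_{(3)},
\qquad
\wt(f)=\{\alpha\in\mathbb{Z}^n\mid\delta_\alpha(f)\neq0\}.
\]
In the classical case these {\it weights} of $f$ are the exponents of
$t$ occurring in $f(gtg')$, for $t$ diagonal.

\begin{lem}\label{weights}
Let $f\in H$.
\begin{enumerate}
\item If $f\neq0$, then $\wt(f)$ is not empty.
\item We have $\wt(df)\subset\wt(f)+\omega$ and
$\wt(\sigma f)\subset-\wt(f)$.
\item If $f\in A(n,r)$, then $\wt(f)\subset\Lambda(n,r)$, and
$\alpha\notin\wt(f)$ if and only if the ideal of $S(n,r)$ generated by
$\xi_\alpha$ vanishes on $f$.
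\end{enumerate}
\end{lem}
\begin{pf}
By (\ref{xi}) we have $\sum_\alpha\delta_\alpha(f)=\delta(f)$, which
gives (1). Part (2) follows from (\ref{xi}) as well, since $d$ is
group-like and $\sigma$ reverses the comultiplication. For (3), note
that $\xi_\alpha$ vanishes on $A(n,r)$ unless $\alpha\in\Lambda(n,r)$,
and that $(\xi\otimes\eta)(\delta_\alpha f)=(\xi\xi_\alpha\eta)(f)$ for
all $\xi,\eta\in S(n,r)$.
\end{pf}

The next lemma is well known (compare \cite[p.~82]{Dbook}). Let
$\inv(\ui)$ be the number of pairs $s<t$ with $i_s>i_t$.

\begin{lem}\label{transpose}
The rule $\tau(c_{\ui,\uj})=q^{\inv(\ui)-\inv(\uj)}c_{\uj,\ui}$ defines
a linear involution of $A(n,r)$. Its dual is an anti-automorphism of
$S(n,r)$ fixing every $\xi_\alpha$.
\end{lem}
\begin{pf}
In degree two, the rule turns the four relations (\ref{rel}) into
\[
\begin{aligned}
q^{-1}c_{bi}c_{ai}&=c_{ai}c_{bi}, &\qquad
q\,c_{aj}c_{ai}&=q\,c_{ai}c_{aj},\\
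q\,c_{aj}c_{bi}&=c_{bi}c_{aj}, &
c_{bj}c_{ai}&=c_{ai}c_{bj}+(1-q^{-1})c_{bi}c_{aj},
\end{aligned}
\]
and these follow from (\ref{rel}). If a relation is multiplied by
monomials on both sides, all its terms acquire the same numbers of
additional inversions. So $\tau$ is well defined. The other claims are
immediate from the formula and from (\ref{mult}).
\end{pf}

The weights of an $S(n,r)$-module $V$ are the $\alpha$ with
$\xi_\alpha V\neq0$. We recall how simple modules are labelled
(\cite[Chapter 3]{Green}, \cite[Chapter 0]{Dbook}). This is not needed
before Theorem \ref{main}.
\begin{itemize}
\item[(F3)] The simple $S(n,r)$-modules are the $L(\lambda)$ with
$\lambda\in\Lambda^+(n,r)$. The set of weights of $L(\lambda)$ is stable
under $\Sigma_n$, and $\lambda$ is its greatest element in the
dominance order.
\end{itemize}

\section{Combinatorics}

\subsection{The length of a pair}
For $\ui,\uj\in I(n,r)$ put
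\[
R(\ui)=\{(s,t)\mid i_s<i_t\},\qquad
\ell(\ui,\uj)=|R(\ui)\setminus R(\uj)|.
\]
We call $\ell(\ui,\uj)$ the {\it length} of the pair $(\ui,\uj)$, and
also of $c_{\ui,\uj}$ and of $\xi_{\ui,\uj}$. It depends only on the
class of the pair. It is a one-sided form of Kemeny's distance between
rankings \cite{Kemeny}.

\begin{lem}\label{length}
Length has the following two properties.
\begin{enumerate}
\item We have $\ell(\ua,\ub)\leq\ell(\ua,\ux)+\ell(\ux,\ub)$, with
equality if and only if
\[
R(\ua)\cap R(\ub)\subset R(\ux)\subset R(\ua)\cup R(\ub).
\]
\item If $i<j$ and $a<b$, then replacing two cells $(i,a),(j,b)$ of a
pair by $(i,b),(j,a)$ strictly increases its length.
\end{enumerate}
\end{lem}
\begin{pf}
(1) The set $R(\ua)\setminus R(\ub)$ is contained in the disjoint union
of $R(\ua)\setminus R(\ux)$ and $R(\ux)\setminus R(\ub)$. The two
displayed inclusions say that it contains the first and the second of
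these sets, respectively.

(2) Say that a cell precedes another if it is strictly smaller in both
coordinates. The length of $(\ui,\uj)$ is $|R(\ui)|$, which does not
change, minus the number of $(s,t)$ such that the $s$-th cell precedes
the $t$-th. The replacement destroys the precedence between the two
cells. For any further cell $(x,y)$, the number of the two cells which
precede it drops by
\[
([i<x]-[j<x])\,([a<y]-[b<y])\geq0,
\]
where brackets denote truth values. By symmetry, the number of those
preceded by $(x,y)$ does not grow either.
\end{pf}

\subsection{Cutting the square into hooks}
Fix $p\in\dn$ and define $h:\dn\times\dn\to\dn$ as follows; the table
shows $h$ for $n=5$ and $p=3$.
\[
h(a,b)=\begin{cases}\min(a,b)&\mbox{if }\min(a,b)<p,\\
\max(a,b)&\mbox{otherwise.}\end{cases}
\qquad\qquad
\begin{array}{|ccccc|}\hline
1&1&1&1&1\\
1&2&2&2&2\\
1&2&\mathbf{3}&4&5\\
1&2&4&4&5\\
1&2&5&5&5\\ \hline
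\end{array}
\]
The value $p$ is taken only at $(p,p)$. The other cells are thus divided
into $n-1$ hooks, an explicit instance of Mirsky's partition of a poset
into antichains \cite{Mirsky}. Moreover,
\begin{equation}\label{mono}
\begin{aligned}
a\leq a',\ b\leq b'&\ \Longrightarrow\ h(a,b)\leq h(a',b'),\\
a<a',\ b<b'&\ \Longrightarrow\ h(a,b)<h(a',b').
\end{aligned}
\end{equation}
Indeed, either both values are minima, or both are maxima, or else
$h(a,b)<p\leq h(a',b')$. We apply $h$ to pairs of multi-indices place by
place.

\begin{lem}\label{hooks}
Let $\ui,\uj\in I(n,r)$ and $\uh=h(\ui,\uj)$.
\begin{enumerate}
\item We have $\ell(\ui,\uj)=\ell(\ui,\uh)+\ell(\uh,\uj)$.
\item Suppose that $(\ua,\ux)\sim(\ui,\uh)$, $(\ux,\ub)\sim(\uh,\uj)$
and $\ell(\ua,\ub)=\ell(\ua,\ux)+\ell(\ux,\ub)$. Then
$(\ua,\ub)\sim(\ui,\uj)$ and $\ux=h(\ua,\ub)$.
\end{enumerate}
\end{lem}
\begin{pf}
(1) The two implications (\ref{mono}) give
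$R(\uh)\subset R(\ui)\cup R(\uj)$ and $R(\ui)\cap R(\uj)\subset R(\uh)$.
Now apply Lemma \ref{length}(1).

(2) Fix $y\in\dn$ and consider the places $s$ with $x_s=y$. Since
$R(\ua)\cap R(\ub)\subset R(\ux)$, no two of them satisfy both $a_s<a_t$
and $b_s<b_t$. They can therefore be listed so that the $a_s$ weakly
increase and the $b_s$ weakly decrease. Hence the multiset of cells
$(a_s,b_s)$ at these places is determined by the multiset of the $a_s$
and that of the $b_s$, and thus by the classes of $(\ua,\ux)$ and
$(\ux,\ub)$. By (1), the same reasoning applies to $(\ui,\uh,\uj)$. So
$(\ua,\ux,\ub)\sim(\ui,\uh,\uj)$, which implies both claims.
\end{pf}

\section{Factorization of basis elements}

\begin{lem}\label{values}
If $(\ua,\ub)\sim(\ui,\uj)$, then $\xi_{\ui,\uj}(c_{\ua,\ub})$ is a
power of $q$. Otherwise it is zero unless
$\ell(\ua,\ub)<\ell(\ui,\uj)$.
\end{lem}
\begin{pf}
By (\ref{rel}) and Lemma \ref{length}(2), interchanging two neighbouring
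factors multiplies a monomial by a power of $q$, modulo monomials of
greater length. Hence $c_{\ua,\ub}$ is a power of $q$ times the ordered
monomial with the same cells, plus a linear combination of monomials of
greater length. By descending induction on length, the latter may be
taken to be ordered.
\end{pf}

\begin{thm}\label{factor}
Fix $p\in\dn$, let $\ui,\uj\in I(n,r)$ and put $\uh=h(\ui,\uj)$. Then,
for some integer $e$,
\[
\xi_{\ui,\uh}\,\xi_{\uh,\uj}=q^e\,\xi_{\ui,\uj}
+(\mbox{a linear combination of basis elements of smaller length}).
\]
\end{thm}
\begin{pf}
Let $c_{\ua,\ub}$ be an ordered monomial with
$\ell(\ua,\ub)\geq\ell(\ui,\uj)$. By (\ref{mult}), the coefficient of
$\xi_{\ua,\ub}$ in the product is
$\sum_{\ux}\xi_{\ui,\uh}(c_{\ua,\ux})\,\xi_{\uh,\uj}(c_{\ux,\ub})$.
If the summand for $\ux$ is non-zero, then Lemmas \ref{length}(1),
\ref{values} and \ref{hooks}(1) give in turn
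\[
\ell(\ua,\ub)\leq\ell(\ua,\ux)+\ell(\ux,\ub)
\leq\ell(\ui,\uh)+\ell(\uh,\uj)=\ell(\ui,\uj).
\]
So equality holds throughout. Lemma \ref{values} now forces
$(\ua,\ux)\sim(\ui,\uh)$ and $(\ux,\ub)\sim(\uh,\uj)$. By Lemma
\ref{hooks}(2), we get $(\ua,\ub)\sim(\ui,\uj)$ and $\ux=h(\ua,\ub)$.
This leaves a single summand, and by Lemma \ref{values} it is a power of
$q$.
\end{pf}

\begin{cor}\label{divide}
An element of $A(n,r)$ lies in $d\,A(n,r-n)$ if and only if all entries
of all its weights are positive.
\end{cor}
\begin{pf}
Let $K$ be the ideal of $S(n,r)$ generated by the $\xi_\alpha$ for which
$\alpha$ has a zero entry. By Lemma \ref{weights}, the condition on
weights defines $K^\perp$, and $d\,A(n,r-n)\subset K^\perp$. As $d$ is a
unit of $H$, it suffices to show that $\dim S(n,r)/K\leq\dim A(n,r-n)$.

Suppose that some $(p,p)$ is not a cell of $(\ui,\uj)$, and form $\uh$
with this $p$. Then the weight $\alpha$ of $\uh$ has $\alpha_p=0$. The
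relations (\ref{rel}) preserve the weights of both multi-indices of a
monomial, so $\xi_{\ui,\uh}=\xi_{\ui,\uh}\xi_\alpha\in K$. By Theorem
\ref{factor}, $\xi_{\ui,\uj}$ is congruent modulo $K$ to a linear
combination of basis elements of smaller length. By induction,
$S(n,r)/K$ is spanned by the $\xi_{\ui,\uj}$ whose cells include all of
$(1,1),\ldots,(n,n)$. Deleting one copy of each of these $n$ cells
matches such basis elements with the ordered monomials of degree $r-n$.
\end{pf}

We arrive at (P), stated for coefficient functions.

\begin{cor}\label{poly}
If $f\in H$ and $\wt(f)\subset\Lambda(n,r)$, then $f\in A(n,r)$.
\end{cor}
\begin{pf}
Let $N\geq0$ be minimal with $g=d^Nf\in A(n)$. Then
$\wt(g)\subset\Lambda(n,r)+N\omega$. By Lemma \ref{weights}(3),
different homogeneous components of $g$ have no weight in common, so all
their weights are weights of $g$. By Lemma \ref{weights}(1), it follows
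that $g\in A(n,r+nN)$. If $N>0$, then $g\in d\,A(n)$ by Corollary
\ref{divide}, contrary to the choice of $N$.
\end{pf}

\section{Isomorphisms between generalized Schur algebras}

Fix $m\geq0$ and let $r,r'\geq0$ satisfy $r+r'=nm$. Denote by $J_r$ the
ideal of $S(n,r)$ generated by the $\xi_\alpha$ for which $\alpha$ has
an entry greater than $m$. The map in the next theorem is the one from
Donkin's appendix to \cite{FHK}. It is also suggested by the remark
following \cite[Corollary 4.4]{FHK}.

\begin{thm}\label{box}
The map $f\mapsto\tau(d^m\sigma(f))$ is an isomorphism of coalgebras
$J_{r'}^\perp\to J_r^\perp$. Its dual is an isomorphism of algebras
\[
\theta:S(n,r)/J_r\longrightarrow S(n,r')/J_{r'}
\qquad\mbox{with}\qquad\theta(\xi_\alpha)=\xi_{m\omega-\alpha}.
\]
\end{thm}
\begin{pf}
Let $X_r$ be the set of vectors in $\{0,\ldots,m\}^n$ with sum $r$. By
Lemma \ref{weights}(3) and Corollary \ref{poly},
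\[
J_r^\perp=\{f\in H\mid\wt(f)\subset X_r\},
\]
and likewise for $r'$. Since $X_{r'}=m\omega-X_r$, Lemma
\ref{weights}(2) shows that the injective map $f\mapsto d^m\sigma(f)$
sends each of the finite dimensional spaces $J_r^\perp$ and
$J_{r'}^\perp$ into the other. Hence it is a bijection between them. It
preserves the counit and reverses the comultiplication. By Lemma
\ref{transpose}, $\tau$ has these two properties as well, and it maps
$J_r^\perp$ onto itself. So the composite is an isomorphism of
coalgebras. The formula for $\theta(\xi_\alpha)$ follows from
(\ref{xi}).
\end{pf}

It remains to match labels. Modules over $S(n,r)/I_\Pi$ are the
$S(n,r)$-modules whose composition factors have labels in $\Pi$. We
write $P(\lambda)$ for the projective cover of $L(\lambda)$ in this
category, and $\Delta(\lambda)$, $\nabla(\lambda)$, $T(\lambda)$ for the
standard, costandard and indecomposable tilting modules.

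\begin{thm}[Main Theorem]\label{main}
Let $k$ be any field and $0\neq q\in k$. Let $\Pi\subset\Lambda^+(n,r)$
be such that $\lambda_1\leq m$ for all $\lambda\in\Pi$. Then $\theta$
induces an isomorphism of algebras
\[
S(n,r)/I_\Pi\simeq S(n,nm-r)/I_{\widehat\Pi}.
\]
For $\lambda\in\Pi$, the resulting equivalence takes $L(\lambda)$ to
$L(\hat\lambda)$ and $P(\lambda)$ to $P(\hat\lambda)$. If $\Pi$ is
saturated, it also takes $\Delta(\lambda)$, $\nabla(\lambda)$,
$T(\lambda)$ to $\Delta(\hat\lambda)$, $\nabla(\hat\lambda)$,
$T(\hat\lambda)$.
\end{thm}
\begin{pf}
For $\alpha\in X_r$ put $\hat\alpha=(m-\alpha_n,\ldots,m-\alpha_1)$. This
defines an isomorphism of posets $X_r\to X_{r'}$, because
\[
\hat\alpha_1+\cdots+\hat\alpha_p=pm-r+(\alpha_1+\cdots+\alpha_{n-p}).
\]
By (F3), the largest entry in any weight of $L(\lambda)$ is $\lambda_1$.
So the simple $S(n,r)/J_r$-modules are the $L(\lambda)$ with
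$\lambda_1\leq m$. Transporting such a module along $\theta$ replaces
each weight $\alpha$ by $m\omega-\alpha$. By $\Sigma_n$-stability, the
new set of weights is also the set of all $\hat\alpha$, and its greatest
element is $\hat\lambda$. Thus $L(\lambda)$ goes to $L(\hat\lambda)$.

Each generator $\xi_\alpha$ of $J_r$ annihilates all $L(\lambda)$ with
$\lambda\in\Pi$, so it is a sum of primitive idempotents with labels
outside $\Pi$. Hence $J_r\subset I_\Pi$, and $I_\Pi/J_r$ is generated by
the primitive idempotents of $S(n,r)/J_r$ with labels outside $\Pi$. The
same holds for $r'$ and $\widehat\Pi$. Therefore
$\theta(I_\Pi/J_r)=I_{\widehat\Pi}/J_{r'}$. This gives the isomorphism
and the claims on $L$ and $P$.

Let $\Pi$ be saturated. A partition dominated by one in $X_{r'}$ lies in
$X_{r'}$, so $\widehat\Pi$ is saturated too. For $\lambda\in\Pi$, the
three remaining modules are characterized within the category of
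$S(n,r)/I_\Pi$-modules. Namely, $\Delta(\lambda)$ is the largest
quotient of $P(\lambda)$ whose composition factors have labels
$\leq\lambda$, and $\nabla(\lambda)$ is defined dually. The module
$T(\lambda)$ is the indecomposable module with a standard and a
costandard filtration for which $\lambda$ is the greatest label of a
composition factor. These descriptions involve only the simple modules
and their order, both of which the equivalence respects.
\end{pf}

\noindent{\bf Remark:}
Corollary \ref{divide} is not a detour. As shown in
\cite[Section 7.2]{FHK}, two applications of the Main Theorem give an
isomorphism $S(n,r)/K\simeq S(n,r-n)$ for $r\geq n$, and this implies
the corollary by comparing dimensions. Thus every proof of the Main
Theorem also proves Corollary \ref{divide}, and by the argument above
the rest is formal.

\end{document}
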